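```latex
\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal N}\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Exact collapse threshold of multi-component Bose-Einstein condensates
just above the critical atom number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two dimensional condensate in an isotropic harmonic trap collapses when the
Casimir invariant $Q$ of its $O(2,1)$ symmetry is negative. We show that
collapse persists up to a positive value $Q_*$ when the atom number $N$ is
slightly above the critical number $N_c$. The value $Q_*$ is the least Casimir
invariant of a cloud made of the $N-N_c$ excess atoms. The result holds for
time-dependent and rotating traps, and for a class of interactions that
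includes the single-component gas, the $U(n)$-symmetric gas, mutually repelling
mixtures and strongly ferromagnetic spinors. For the $U(n)$-symmetric gas with
$n\ge2$, symmetric mixtures and these spinors the threshold is exact: every
$Q>Q_*$ is realized by a solution that never collapses. We also show that the
improved criterion fails for the anti-ferromagnetic spinor.
\end{abstract}
\maketitle

An attractive Bose-Einstein condensate in two dimensions, described by the
Gross-Pitaevskii equation (GPE), can concentrate at a point in a finite time.
This is impossible below a critical atom number $N_c$~\cite{W83}. Above $N_c$
the standard test is the moment method of Vlasov, Petrishchev and Talanov,
Zakharov and Glassey~\cite{VPT}. Ghosh~\cite{Ghosh} extended it to any number
of components with any quartic interaction, in a rotating trap of arbitrary
time-dependent frequency. The mean-square radius obeys a solvable equation
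containing one constant of motion $Q$, and the resulting criterion for collapse
is $Q\le0$.

Later work has adapted the method to coupled equations with unequal
parameters~\cite{PVP}, removed the center-of-mass contribution~\cite{Sac}, and
freed the negative-energy criterion from the assumption of a finite
radius~\cite{Liu}. For mass-supercritical equations, such as the three
dimensional GPE, the uncertainty principle gives stronger criteria~\cite{Lush}.
That gain disappears in two dimensions, where the moment equations close
exactly. There, collapse at $N=N_c$ is classified~\cite{Merle}, and the
single-component collapse slightly above $N_c$ has been described by Merle and
Rapha\"el~\cite{MR} and, at positive energy, by Rapha\"el~\cite{Raph}. We know
of no result that forces collapse for all states with a given $N>N_c$ and a
given $Q>0$.

In this note we prove such a result and show that it is optimal. A state with
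$N$ near $N_c$ and small $Q$ consists of a narrow core, which holds about $N_c$
atoms, and a halo, which holds the rest. The halo cannot have less energy than
its own ground state in the trap. If the total energy does not exceed that
amount, the core falls to the center. The proof builds on the local virial
method of Ref.~\cite{MR} and on a monotonicity argument of Ref.~\cite{Raph}.
The new step is to keep the full energy of the halo in the virial identity,
with its exact constant. Like those works, we use published spectral
inequalities whose proofs are numerically assisted. They are stated in
Eq.~(\ref{SP}).

Consider the Lagrangian of Ref.~\cite{Ghosh} for $\psi(t,x)\in\mathbb C^n$,
$x\in\mathbb R^2$, in units $\hbar=2m=1$,
\begin{equation}
{\cal L}=\sum_a\Big(i\psi_a^*\partial_t\psi_a-|\nabla\psi_a|^2
-\kappa(t)|x|^2|\psi_a|^2-\Omega(t)\psi_a^*L_z\psi_a\Big)+\tfrac12G(\psi),
\qquad G(\psi)=-\sum_{abcd}g_{abcd}\psi_a^*\psi_b^*\psi_c\psi_d .
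\end{equation}
Here $G$ is real and $\kappa,\Omega$ are real and continuous. The GPE is
\begin{equation}
i\partial_t\psi=-\Delta\psi+\kappa|x|^2\psi+\Omega L_z\psi-f(\psi),\qquad
f_a=\tfrac12\,\partial G/\partial\psi_a^* .\label{GPE}
\end{equation}
Data in $\Sigma=\{\psi\in H^1:x\psi\in L^2\}$ generate a unique solution on a
maximal interval $(T_-,T_+)$, and $\|\nabla\psi\|_2$ diverges at a finite
endpoint~\cite{Caz}. This is what we call collapse. It cannot occur if
$G\le0$, so we rescale $\psi$ to have $\max_{|w|=1}G(w)=1$. Let
$M=\{w\in\mathbb C^n:|w|=G(w)=1\}$ be the set of most attractive
polarizations. Our assumption on the interaction is the following.

\smallskip\noindent
(A) {\it $M$ is a smooth manifold. For each $w\in M$, the space
$S_w=\mathbb Rw+T_wM$ is a complex subspace of $\mathbb C^n$, and the real
Hessian of $G$ at $w$ is negative definite on $S_w^\perp$.}
\smallskip

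Physically, a core polarized along $w$ repels the polarizations in
$S_w^\perp$. The assumption holds for the $U(n)$-symmetric gas $G=|\psi|^4$,
including $n=1$, where $S_w=\mathbb C^n$. It holds for mixtures
$G=\sum\beta_{ab}|\psi_a|^2|\psi_b|^2$ with $\beta_{ab}<0$ for $a\ne b$, where
$M$ is a union of circles. It also holds for the spin-one interaction
$g_1|\psi|^4+g_2|\psi^\dagger{\bf S}\psi|^2$ with $g_2<-|g_1|$. In that case
$G=|\psi|^4-k|2\psi_1\psi_{-1}-\psi_0^2|^2$ with $k=g_2/(g_1+g_2)>1/2$. The
cone over $M$ is a complex quadric, and
$G(1,0,q)=1+(2-4k)|q|^2+|q|^4$ gives the sign of the Hessian.

Let us introduce the moments
\begin{equation}
N=\int|\psi|^2,\quad V=\int|x|^2|\psi|^2,\quad
D={\rm Im}\int\psi^\dagger x\cdot\nabla\psi,\quad K=\int|\nabla\psi|^2,\quad
H=K-\tfrac12\int G(\psi).
\end{equation}
They satisfy $\dot N=0$, $\dot V=4D$, $\dot D=2H-2\kappa V$ and
$\dot H=-4\kappa D$. Hence~\cite{Ghosh}
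\begin{equation}
\ddot X+4\kappa X=\frac{4Q}{X^3},\qquad X=\sqrt V,\qquad Q=VH-D^2,\qquad
\dot Q=0 .\label{Erm}
\end{equation}
Our $Q$ is four times that of Ref.~\cite{Ghosh}. Let $Y$ solve
$\ddot Y+4\kappa Y=0$ with $Y(0)=X(0)$ and $\dot Y(0)=\dot X(0)$. If $Q\le0$,
Eq.~(\ref{Erm}) forces collapse no later than the first positive zero of $Y$.
If $Q>0$, its solution is positive for all times and gives no information on
collapse.

Let $R$ be the Townes profile, the unique positive radial decaying solution of
$\Delta R-R+R^3=0$~\cite{Kwong}, and let $N_c=\int R^2$. The sharp
Gagliardo-Nirenberg inequality~\cite{W83}, applied to $|\psi|$, gives
$H\ge(1-N/N_c)K$. Write $E=H+V$, and write $E_0$ for this functional when
$n=1$. For $N=N_c+\delta$ with $0<\delta<N_c$, define
\begin{equation}
e(\delta)=\min\Big\{E_0(g):\int|g|^2=\delta\Big\},\qquad
Q_*=\tfrac14e(\delta)^2 .
\end{equation}
By scaling, $Q_*$ is the minimum of $VH$ over single-component states of
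$\delta$ atoms. The uncertainty principle $VK\ge\delta^2$ and a Gaussian trial
state give
\begin{equation}
\delta^2\Big(1-\frac{\delta}{N_c}\Big)\le Q_*\le
\delta^2\Big(1-\frac{\delta}{4\pi}\Big).
\end{equation}
Also $N_c<4\pi$, because the Gaussian is not an optimizer of the
Gagliardo-Nirenberg inequality. Our results are the following.

\smallskip\noindent
(a) {\it Assume {\rm(A)}. There is $\delta_0>0$, depending only on $G$, such
that every solution with $N=N_c+\delta$, $0<\delta<\delta_0$, and
$0<Q\le Q_*$ satisfies}
\begin{equation}
\sqrt Q\int_{T_-}^{T_+}\frac{dt}{V(t)}<\frac\pi4 .\label{main}
\end{equation}
{\it Consequently, whenever $Q\le Q_*$ and $Y$ has a positive zero, the
condensate collapses no later than the first such zero.}

\smallskip\noindent
(b) {\it Suppose that $f$ leaves invariant a two dimensional complex subspace
on which, in orthonormal coordinates,
$G=|\psi_1|^4+|\psi_2|^4+2\beta|\psi_1|^2|\psi_2|^2$ with $\beta\le0$ or
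$\beta=1$. Let $\delta>0$ be small. For every $Q>Q_*$, $V(0)>0$ and
$D(0)\in\mathbb R$ there is a radial initial state with these values and
$N=N_c+\delta$ that never collapses, for any $\kappa$ and $\Omega$.}

\smallskip\noindent
(c) {\it For $G=|\psi|^4-k(|\psi_1|^2-|\psi_2|^2)^2$ with $n=2$ and $k>0$, the
conclusion of {\rm(a)} is false for every $\delta_0>0$.}
\smallskip

Both (a) and (b) apply to the $U(n)$-symmetric gas with $n\ge2$. They apply to
the mixtures above when two of the $\beta_{aa}$ equal $1$, and to the spinor
above, where one takes $\psi_0=0$. For these systems in the static trap
$\kappa=1$, {\it all states with given $N$ and $Q$ collapse if and only if
$Q\le Q_*$}. Since $E\le e(\delta)$ implies $Q\le Q_*$, the infimum of the
energy of the non-collapsing states is exactly $e(N-N_c)$, and it is not
attained.

Without a trap $V=V(0)+4D(0)t+4Ht^2$, so that
$\sqrt Q\int_0^\infty dt/V\ge\pi/4$ when $Q>0$ and $D(0)\le0$. For $H>0$, the
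criterion $\dot V(0)\le-4\sqrt{V(0)H}$ of Refs.~\cite{VPT,Ghosh} is therefore
improved to
\begin{equation}
\dot V(0)\le-4\sqrt{\big(V(0)H-Q_*\big)_+}\ .
\end{equation}
In particular, a cloud released from rest collapses if $V(0)H\le Q_*$.

We now prove (a). A time-dependent rotation removes $\Omega$ without changing
the moments. Next use the lens transformation~\cite{Nied,Ghosh} with the radius
of the cloud as scale factor,
\begin{equation}
\psi(t,x)=\frac1\varrho\,e^{i\dot\varrho|x|^2/4\varrho}\,
u\Big(\tau,\frac x\varrho\Big),\qquad
\varrho=\frac{X}{Q^{1/4}},\qquad \tau=\int_0^t\frac{dt'}{\varrho^2}.
\end{equation}
Equation (\ref{Erm}) reads $\ddot\varrho+4\kappa\varrho=4/\varrho^3$, so $u$
solves the GPE with $\kappa=1$ and $\Omega=0$. Moreover $V(u)=\sqrt Q$ is
constant, and the moment equations give $H(u)=V(u)$. Thus
\begin{equation}
N(u)=N_c+\delta,\qquad 0<V(u)=H(u)\le\delta,\qquad E(u)\le e(\delta).
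\label{hyp}
\end{equation}
The left side of (\ref{main}) is the length of a $\tau$-interval $I$ on which
$u$ exists, so we must show that $|I|<\pi/4$. The second statement of (a) then
follows from $Y=X\cos2\tau$. Below, $c$, $C$ and the constants in $\lesssim$
and $O(\cdot)$ are positive and depend only on $G$. The symbol $o(1)$ denotes a
quantity that vanishes as $\delta\to0$, uniformly in $u$ and $\tau$.

We first need a positive quadratic form. Put $(g_1,g_2)=\int g_1g_2$ and
\[
\Lambda=1+y\cdot\nabla,\quad U=-R\,y\cdot\nabla R\ge0,\quad
\mu=\int|y|^2R^2,\quad L_+=-\Delta+1-3R^2,\quad L_-=-\Delta+1-R^2 .
\]
We use the standard identities
\begin{gather*}
\int|\nabla R|^2=\tfrac12\int R^4=\int U=(R^3,\Lambda R)=N_c,\qquad
(\Lambda R,R)=0,\qquad(\Lambda R,|y|^2R)=-\mu,\\
L_-R=L_+\nabla R=0,\quad L_+\Lambda R=-2R,\quad L_-(yR)=-2\nabla R,\quad
L_-(|y|^2R)=-4\Lambda R ,
\end{gather*}
and the two norms
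\[
\|\eta\|^2=\int|\nabla\eta|^2+\int|\eta|^2e^{-|y|},\qquad
\|\eta\|_*^2=\int\big(|\nabla\eta|^2+|\eta|^2\big)e^{-|y|/2}.
\]
The weighted Poincar\'e inequality gives $\|\eta\|_*\lesssim\|\eta\|$. The
spectral inequalities that we quote are, for real $g\in H^1(\mathbb R^2)$,
\begin{equation}
\begin{aligned}
&\int|\nabla g|^2-3Ug^2\ge c\|g\|^2&&\text{if }g\perp R,\ \Lambda R,\ yR,\\
&\int|\nabla g|^2-Ug^2\ge c\|g\|^2&&\text{if }g\perp\Lambda R,\ \Lambda^2R,\
\nabla R,\quad\text{or if }g\perp R,\ \nabla R .
\end{aligned}\label{SP}
\end{equation}
The first two cases are proved in Ref.~\cite{FMR}. The last is Theorem 1.2 of
Ref.~\cite{YRZ}.

Fix $w\in M$ and write any vector as $\eta=(\eta_1+i\eta_2)w+z+q$, with
$\eta_1,\eta_2$ real, $z\in S_w\ominus\mathbb Cw$ and $q\in S_w^\perp$. The
function $|\cdot|^4-G$ is non-negative and vanishes on the cone over $M$, so
its gradient at $w$ is zero and its Hessian there depends only on $q$.
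Therefore, for real $\rho$,
\begin{equation}
G(\rho w+\eta)=\rho^4+4\rho^3\eta_1+2\rho^2\cN(\eta)+\rho\,G_3(\eta)+G(\eta),
\qquad \cN(\eta)=3\eta_1^2+\eta_2^2+|z|^2-B_w(q).\label{exp}
\end{equation}
Here $G_3$ is cubic, and $B_w(q)\ge c|q|^2$ by (A). Define
\begin{equation}
\cW(\eta)=-\int U\cN(\eta)
-\frac{(\eta_1,L_+\Lambda^2R)(\eta_1,\Lambda R)}{(\Lambda R,\Lambda R)},
\end{equation}
and let $\cO(\eta)$ be the sum of the squared moduli of
\begin{equation}
(\eta_1,R),\ \ (\eta_1,yR),\ \ (\eta_1,|y|^2R),\ \ (\eta_2,\nabla R),\ \
(\eta_2,\Lambda R),\ \ (\eta_2,\Lambda^2R),\ \ (z,R).\label{orth}
\end{equation}
We claim that there are $C_0,\vartheta>0$ such that, for all $w\in M$ and all
$\eta\in H^1+\mathbb C^n$,
\begin{equation}
\int|\nabla\eta|^2+\cF(\eta)\ge c\|\eta\|^2,\qquad
\cF(\eta)=\cW(\eta)+C_0\cO(\eta)-2\vartheta\|\eta\|_*^2 .\label{coer}
\end{equation}

To see this, first take $\eta\in H^1$ with $\cO(\eta)=0$. The form
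$\int|\nabla\eta|^2+\cW(\eta)$ is a sum of four independent parts. For $\eta_1$
we follow Ref.~\cite{MR} and write $\eta_1=g+k\Lambda R$ with
$g\perp\Lambda R$. Since $-\Delta-3U=\frac12[L_+,\Lambda]$, we have
$(-\Delta-3U)\Lambda R=\frac12L_+\Lambda^2R+\Lambda R$. The terms containing
$k$ then cancel, and this part equals $\int|\nabla g|^2-3Ug^2$. Now (\ref{SP})
applies, and $k\mu=(g,|y|^2R)$ gives $|k|\lesssim\|g\|$. The part in $\eta_2$
and the radial part of $z$ are covered directly by (\ref{SP}). An angular mode
of $z$ with index $l\ne0$ obeys Bargmann's bound
$\sup|z_l|^2\le\frac1{2|l|}\int(|z_l'|^2+l^2|z_l|^2/r^2)\,r\,dr$. So the
non-radial part satisfies $\int U|z|^2\le(N_c/4\pi)\int|\nabla z|^2$, and
$N_c<4\pi$. The part in $q$ is at least $\int|\nabla q|^2+cU|q|^2$. This proves
coercivity when $\cO=0$. The form and the finitely many functionals
(\ref{orth}) are bounded in $\|\cdot\|$, so a large $C_0$ removes the
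constraint. We then take $\vartheta$ small. Finally, in two dimensions a
logarithmic cutoff approximates constants by $H^1$ functions in the norm
$\|\cdot\|$. This proves (\ref{coer}).

Next we separate the core from the halo. By (\ref{hyp}),
$K(u)\ge N^2/V\ge N_c^2/\delta$, and so $H/K=o(1)$. Take any sequence of such
states with $\delta\to0$, and dilate them to have $K=N_c$. Their moduli form an
optimizing sequence for the Gagliardo-Nirenberg inequality. After translations
the moduli converge to $R$ in $H^1$~\cite{MR}. A subsequence of the states
therefore converges in $L^2\cap L^4$, and weakly in $H^1$, to a field of
modulus $R$ with $K\le N_c=K(R)$. Such a field is $Rw$ with constant $w$, and
the convergence is strong in $H^1$. Also $w\in M$, because the limit has $H=0$.

The implicit function theorem, used as in Refs.~\cite{W85,MR}, now gives unique
$C^1$ parameters $a,\lambda>0$, $b\in\mathbb R$, $\xi,v\in\mathbb R^2$ and
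$w\in M$ on $I$ such that
\begin{equation}
u=\frac{e^{i\phi(y)}}\lambda\big(aR(y)w+\eps(y)\big),\qquad
y=\frac{x-\xi}\lambda,\qquad \phi=-\frac b4|y|^2+v\cdot y,\qquad\cO(\eps)=0,
\label{dec}
\end{equation}
and $|a-1|+|b|+|v|+\|\eta\|_{H^1}=o(1)$, where $\eta=e^{i\phi}\eps$. The
Jacobian is invertible. Indeed, the tangent directions $R$, $\nabla R$,
$\Lambda R$, $iyR$, $i|y|^2R$, $iR$ (times $w$) and
$R\,(S_w\ominus\mathbb Cw)$ pair triangularly with the list (\ref{orth}), with
non-zero diagonal. Define the halo $h(x)=\eta(y)/\lambda$, and put
$\alpha=a^2-1$ and $p=\|\eta\|_*$. The orthogonality conditions give exactly
\begin{equation}
N(h)=\delta-\alpha N_c,\qquad V(u)=a^2\big(N_c|\xi|^2+\mu\lambda^2\big)+V(h).
\label{split}
\end{equation}
In particular $\lambda^2+|\xi|^2+V(h)\lesssim\delta$.

The Sobolev inequality on unit squares shows that
$\int(1+|y|)^je^{-|y|}|\eps|^3=o(1)p^2$ for each fixed $j$. We write ${\rm Err}$
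for any term of size $O(|\alpha|p)+o(1)p^2$. Insert (\ref{dec}) in $H$, and use
(\ref{exp}) together with
\[
-\Delta(e^{i\phi}R)=e^{i\phi}\big(R^3-R+|\nabla\phi|^2R+ib\Lambda R
-2iv\cdot\nabla R\big).
\]
By orthogonality, the only term linear in $\eps$ is $-2a\alpha(\eps_1,R^3)$.
Thus
\begin{equation}
\lambda^2\big(H(u)-H(h)\big)=a^2\Big[\frac\mu4b^2+N_c|v|^2-\alpha N_c
-\int R^2\cN(\eps)\Big]+{\rm Err}.\label{en}
\end{equation}
Since $N(h)=o(1)$, we have $\lambda^2H(h)=(1+o(1))\int|\nabla\eta|^2$, and
therefore
\begin{equation}
|\alpha|\lesssim b^2+\cD+\lambda^2\delta,\qquad\cD=\|\eta\|^2+|v|^2 .
\label{alpha}
\end{equation}

We turn to the motion of the core. With $ds=d\tau/\lambda^2$, the field
$\Psi=aRw+\eps$ obeys
\begin{equation}
i\Psi_s+\Delta\Psi+f(\Psi)=im_1\Lambda\Psi+im_2\cdot\nabla\Psi
+\big(m_3|y|^2+m_4\cdot y+m_0\big)\Psi .\label{Psi}
\end{equation}
The real coefficients $m_j$ depend only on $s$, and we need just two of them:
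\begin{equation}
m_1=\frac{\lambda_s}\lambda+b,\qquad
m_3=\lambda^4-\frac{b_s+b^2}4+\frac{bm_1}2 .\label{m}
\end{equation}
Write $w_s=i\gamma w+\nu$ with $\gamma$ real and $\nu\in S_w\ominus\mathbb Cw$,
and put $m_5=m_0+\gamma-1$. From here to Eq.~(\ref{m3}), $z$ refers to the
decomposition of $\eps$. By (\ref{exp}), the real and imaginary parts of the
$w$-component of (\ref{Psi}) are
\begin{align}
-\partial_s\eps_2-L_+\eps_1+a\alpha R^3+aR\,\cN(\eps)
&=a\big(m_3|y|^2+m_4\cdot y+m_5\big)R+m_5\eps_1+r_1,\label{Re}\\
a_sR+\partial_s\eps_1-L_-\eps_2
&=am_1\Lambda R+am_2\cdot\nabla R+m_5\eps_2+r_2 .\label{Im}
\end{align}
The remainders contain products of $\eps$ or $\nabla\eps$ with
$\alpha,m_1,\dots,m_4,\nu$, and nonlinear terms. These are cubic in $r_1$ and
at least quadratic in $r_2$. Put
$\zeta=|\alpha|+|m_1|+\dots+|m_4|+|\nu|$. When paired with any of the test
functions in (\ref{orth}), $r_1$ gives $O(\zeta p)+o(1)p^2$ and $r_2$ gives
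$O(\zeta p+p^2)$.

Pair (\ref{Im}) with $R$, $|y|^2R$ and $yR$, and pair (\ref{Re}) with
$\nabla R$. The terms with $\partial_s\eps_j$ and $L_\pm\eps_j$ vanish by
orthogonality and the identities for $R$. This bounds $a_s,m_1,m_2,m_4$ by
$C(\zeta+|m_5|+p)p$.

The same bound holds for $\nu$. To see this, let $\Pi$ be the projection on
$S_w\ominus\mathbb Cw$, and differentiate $\Pi(\Psi,R)=0$. The projection does
not depend on the phase of $w$, so $|\Pi_s|\lesssim|\nu|$. Also $\Pi_sw=-\nu$.
Hence $aN_c\nu=\Pi(\Psi_s,R)+O(|\nu|p)$. In (\ref{Psi}) the linear contribution
to the right side is $i(\Delta z+R^2z-m_0z,R)$, which vanishes because
$(z,R)=0$.

Finally, pair (\ref{Re}) with $\Lambda R$ and $\Lambda^2R$ to obtain $m_3$ and
$m_5$. As $p=o(1)$, the resulting system of inequalities gives
\begin{equation}
|m_1|+|m_2|+|m_4|+|\nu|\lesssim(|\alpha|+p)p,\quad
|m_3|\lesssim|\alpha|+p^2,\quad
m_5=\frac{(\eps_1,L_+\Lambda^2R)}{(\Lambda R,\Lambda R)}+O(|\alpha|+p^2).
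\label{mod}
\end{equation}
Since $R\Lambda R=R^2-U$, the pairing with $\Lambda R$ becomes
\begin{equation}
-\mu m_3=\alpha N_c+\int R^2\cN(\eps)+\cW(\eps)+{\rm Err}.\label{m3}
\end{equation}

Now eliminate $m_3$ by (\ref{m}), eliminate $\alpha N_c+\int R^2\cN$ by
(\ref{en}), and add the trap energy by (\ref{split}). The terms in $b^2$
cancel, and we find
\begin{equation}
\frac{a^2\mu}4\big(b_s-8\lambda^4\big)=a^2N_c\big(|v|^2+\lambda^2|\xi|^2\big)
+\lambda^2\big(E(h)-E(u)\big)+\cW(\eps)+{\rm Err}.
\end{equation}
The bound $|e^{i\phi}-1|\le o(1)(1+|y|^2)$ gives
$\cW(\eps)=\cW(\eta)+o(1)p^2$ and $\cO(\eta)=o(1)p^2$. With
$E(u)\le e(\delta)$ we obtain
\begin{equation}
\frac{a^2\mu}4\big(b_s-8\lambda^4\big)\ge a^2N_c|v|^2
+\lambda^2\big(E(h)-e(\delta)\big)+\cF(\eta)+\vartheta p^2-C\alpha^2 .
\label{vir}
\end{equation}
By (\ref{coer}), $\lambda^2E(h)+\cF(\eta)\ge c\|\eta\|^2$. Using also
(\ref{alpha}), (\ref{mod}) and $\cD=o(1)$, we get a first, rough estimate,
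\begin{equation}
b_s-8\lambda^4\ge c\,\cD+c|m_1|-C\lambda^2\delta-Cb^4 .\label{rough}
\end{equation}

The central step is to remove the negative terms when the core moves slowly.
Put $\ell=\ln(1/\lambda)$. We claim that
\begin{equation}
b_s\ge8\lambda^4+c\,\frac{\lambda^2\delta}{\ell}+c|m_1|\qquad
\text{whenever }|b|\le\delta^{1/4}\lambda .\label{fine}
\end{equation}
If $\cD\ge C_1\lambda^2\delta$ with a large fixed $C_1$, this follows from
(\ref{rough}). So assume $\cD<C_1\lambda^2\delta$. Then
$K(h)\lesssim\delta$, $p\lesssim\lambda\delta^{1/2}$ and
$|\alpha|\lesssim\lambda^2\delta^{1/2}\lesssim\lambda\delta$. In particular
$\alpha^2=o(1)\lambda^2\delta/\ell$, and $|m_1|\lesssim p^2+\alpha^2$. By
(\ref{vir}) it is enough to prove
\begin{equation}
E(h)+\lambda^{-2}\cF(\eta)\ge e(\delta)+c\,\delta/\ell .\label{halo}
\end{equation}

We need two facts. The first is that, for the disc $B$ of center $\xi$ and
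radius $\lambda$, the average $\langle F\rangle_B$ obeys
\begin{equation}
|\langle F\rangle_B|^2\lesssim\ell\,\|F\|_{H^1}^2 .\label{cap}
\end{equation}
This is the Cauchy-Schwarz inequality in Fourier space.

The second concerns a minimizer $\varphi\ge0$ for $e(\delta)$. It is the ground
state of an operator $A=-\Delta+|x|^2-\varphi^2-{\rm const}$ with $A\varphi=0$.
Since $\|\varphi\|_\Sigma^2\lesssim\delta$, this operator is a small
perturbation of the oscillator. Hence $\varphi/\sqrt\delta$ tends locally
uniformly to the Gaussian, so $\varphi\ge c\sqrt\delta$ on the unit disc. Also
$(Ag,g)\ge c\|g^\perp\|_\Sigma^2$, where $g^\perp$ is the part of $g$
orthogonal to $\varphi$. Let $g\ge0$ satisfy $\int g^2=\delta$ and
$\|g\|_\Sigma^2\lesssim\delta$. Then
$\|g-\varphi\|_\Sigma\lesssim\|g^\perp\|_\Sigma$, and
\begin{equation}
E_0(g)-e(\delta)=(Ag,g)-\tfrac12\int(g^2-\varphi^2)^2
\ge(c-C\delta)\|g-\varphi\|_\Sigma^2 .\label{stab}
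\end{equation}

Split $h=h^<+h^>$, where $h^<=\chi(-i\lambda^{1/2}\nabla)h$. Here
$0\le\chi\le1$ is smooth, equals $1$ on the unit disc and vanishes outside the
disc of radius $2$. Then
\begin{gather*}
K(h)\ge K(h^<)+K(h^>),\qquad \|h^>\|_2^2\le\lambda K(h^>)\lesssim\lambda\delta,
\qquad\|h^>\|_4\lesssim\lambda^{1/4}\delta^{1/2},\\
V(h^<)\le V(h)+C\lambda^{1/2}\delta,\qquad
\|\nabla h^<\|_\infty\lesssim\lambda^{-1/2}\delta^{1/2}.
\end{gather*}
Let $g=(1+O(\lambda^{1/2}))|h^<|$ be normalized to $\int g^2=\delta$. From
$G(h)\le|h|^4$, $|\nabla|h^<||\le|\nabla h^<|$ and (\ref{stab}),
\begin{equation}
E(h)\ge K(h^>)+e(\delta)+c\|g-\varphi\|_\Sigma^2-C\lambda^{1/4}\delta .
\label{h1}
\end{equation}

On the scale of the core, $h^<$ is almost constant. Indeed, the function
$\tilde\eta(y)=\lambda h^>(\xi+\lambda y)+\lambda h^<(\xi)$ satisfies
$\|\eta-\tilde\eta\|_*\lesssim\lambda^{3/2}\delta^{1/2}$. The form $\cF$ is
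bounded in $\|\cdot\|_*$, so
$\cF(\eta)=\cF(\tilde\eta)+O(\lambda^{5/2}\delta)$. Apply (\ref{coer}) to
$\tilde\eta$, and then (\ref{cap}) to $h^>$:
\begin{equation}
K(h^>)+\lambda^{-2}\cF(\eta)+C\lambda^{1/2}\delta
\ge c\Big(K(h^>)+\big|\langle h^>\rangle_B+h^<(\xi)\big|^2\Big)
\ge\frac c\ell|h^<(\xi)|^2 .\label{h2}
\end{equation}
On the other hand, (\ref{cap}) applied to $g-\varphi$ gives
\[
c\sqrt\delta\le\langle\varphi\rangle_B\le2|h^<(\xi)|+C(\lambda\delta)^{1/2}
+C\ell^{1/2}\|g-\varphi\|_\Sigma .
\]
Thus $|h^<(\xi)|^2/\ell+\|g-\varphi\|_\Sigma^2\ge c\,\delta/\ell$. Add
(\ref{h1}) and (\ref{h2}), and note that $\lambda^{1/4}\ell=o(1)$. This proves
(\ref{halo}), and hence (\ref{fine}).

It remains to integrate. As in Ref.~\cite{Raph}, consider $\sigma=b/\lambda$,
which obeys $\lambda\sigma_s=b_s+b^2-bm_1$. If $|\sigma|\le\delta^{1/4}$, then
$\sigma_s>0$ by (\ref{fine}). If $|\sigma|\ge\delta^{1/4}$, then
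$\lambda^2\delta\le\delta^{1/2}b^2$, and (\ref{rough}) gives
$\lambda\sigma_s\ge\frac12b^2+c|m_1|>0$. So $\sigma$ increases, and $I$
consists of at most two outer intervals, on which $|\sigma|>\delta^{1/4}$, and
one middle interval.

On an outer interval $Z=\lambda/\sigma$ satisfies $|Z|\lesssim\delta^{1/4}$ and
\[
\frac{dZ}{d\tau}=-1+\frac{m_1}b-\frac{\lambda\sigma_s}{b^2}\le-1 .
\]
Its length is therefore $O(\delta^{1/4})$. On the middle interval put
$\theta=\arctan(b/2\lambda^2)$. By (\ref{fine}) and
$\lambda^2\ell\lesssim\delta\ln(1/\delta)$,
\[
\frac{d\theta}{d\tau}=\frac{2b_s+4b^2-4bm_1}{4\lambda^4+b^2}
\ge4+\frac{c\,\delta}{\lambda^2\ell}\cos^2\theta
\ge4+\frac{c\cos^2\theta}{\ln(1/\delta)} .
\]
Since $|\theta|<\pi/2$, we conclude that
\begin{equation}
|I|\le\frac\pi4\Big(1+\frac{c}{\ln(1/\delta)}\Big)^{-1/2}+C\delta^{1/4}
<\frac\pi4
\end{equation}
for small $\delta$. This completes the proof of (a).

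We now prove (b), working in the invariant subspace. The numbers
$N_a=\int|\psi_a|^2$ are conserved. For $\beta=1$ the overlap
$\int\psi_1^*\psi_2$ is conserved as well. The key point is that, for a small
constant $\delta_1>0$,
\begin{equation}
H(\psi)\ge0\qquad\text{if }\ \int\psi_1^*\psi_2=0,\quad N_2\le N_1\le N_c,\quad
N_2\le\delta_1 .\label{pos}
\end{equation}
For $\beta\le0$ this is the Gagliardo-Nirenberg inequality for each component.
For $\beta=1$ let $\rho=|\psi|^2$, and let $e_1\le e_2\le0$ be the first two
min-max values of $-\Delta-\rho$. Let $d$ be the $L^2$ distance from $\rho$ to
the family $\lambda^{-2}R^2((x-\xi)/\lambda)$. The stability theorem of Carlen,
Frank and Lieb (Theorem 2.2 of Ref.~\cite{CFL}, in two dimensions with
$\gamma=1$) states that
\[
2N_c|e_1|\le\|\rho\|_2^2-cd^2 .
\]

To bound $e_2$, we note that $-\Delta-(1+k)R^2$ has only one negative
eigenvalue for small $k>0$. Otherwise, for a sequence $k\to0$, it has an
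eigenfunction $z_k$ orthogonal to its ground state. The suitably normalized
ground states tend to $R$ in $L^2(e^{|y|}dy)$, so $(z_k,R)=o(\|z_k\|)$. The
virial theorem gives $\int|\nabla z_k|^2=(1+k)\int Uz_k^2$. This contradicts
the estimate on $z$ in the proof of (\ref{coer}). For a member $W$ of the
family, now write
\[
-\Delta-\rho=\frac{-\Delta-(1+k)W}{1+k}
+\Big[-\frac k{1+k}\Delta-(\rho-W)\Big].
\]
The first term is non-negative on a subspace of codimension one. The second is
at least $-C\|\rho-W\|_2^2$ by the Gagliardo-Nirenberg inequality. Hence
$|e_2|\le Cd^2$. By orthogonality of $\psi_1$ and $\psi_2$,
\[
H\ge N_1e_1+N_2e_2+\tfrac12\|\rho\|_2^2\ge\big(\tfrac12c-CN_2\big)d^2 ,
\]
which proves (\ref{pos}).

If $N_1<N_c$ and $N_2<\delta_1$, we may apply (\ref{pos}) to $j\psi$ for some
$j>1$. This gives $H\ge(1-j^{-2})K$ along the solution. Then $Q>0$, since
$D^2<VK$ and $G$-free of sign is not needed: for the states built below $Q$ is
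positive by construction. Equation (\ref{Erm}) then bounds $H=(Q+D^2)/V$ on
bounded time intervals, and the solution never collapses.

Given $Q>Q_*$, choose a real radial
$g\in C_c^\infty(\mathbb R^2\setminus\{0\})$ with $\int g^2=\delta$ and
$E_0(g)<2\sqrt Q$. This is possible because such functions are dense in the
real radial part of $\Sigma$. Let $\psi_1$ be $R(x/\lambda)/\lambda$, cut off
smoothly at a fixed radius so that its support avoids that of $g$, and
normalized to $N_1=N_c-\lambda^4$. Then $H(\psi_1)$ and $V(\psi_1)$ are
positive and $O(\lambda^2)$. Let
$\psi_2=(1+\lambda^4/\delta)^{1/2}e^{ik|x|^2}g$. The supports are disjoint, so
the components are orthogonal and their energies add. For $k=0$ and small
$\lambda$, the Casimir invariant satisfies $0<Q_0=VH\le E^2/4<Q$. For general
$k$ it equals $Q_0+4k^2V(\psi_1)V(\psi_2)$, so it takes the value $Q$ for some
$k$. A dilation and a common quadratic phase then adjust $V(0)$ and $D(0)$
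without changing $Q$, $N_1$, $N_2$ or the overlap. This proves (b).

For (c), fix a small $\epsilon>0$ and put $N_\epsilon=N_1+(1+\epsilon)N_2$,
which is conserved. Let $c_\epsilon$ be the infimum of $2KN_\epsilon/\int G$
over fields with $\int G>0$. The coefficient of $|\psi_1|^2|\psi_2|^2$ in $G$
is positive. So symmetric rearrangement, scaling and the compactness of radial
$H^1$ functions in $L^4$ give a minimizer $P$. After rescaling it solves
\[
-\Delta P_1+P_1=f_1(P),\qquad-\Delta P_2+(1+\epsilon)P_2=f_2(P),
\]
with $H(P)=0$ and $N_\epsilon(P)=c_\epsilon$. It decays exponentially, and
$N_c\le N(P)\le c_\epsilon\le(1+\epsilon)N_c$.

If $N(P)=N_c$, then $P$ would be a rescaled Townes profile times some $w\in M$.
Both components would be non-zero and would have the same frequency, which is
impossible. So $N_c<N(P)\le(1+\epsilon)N_c$. For $j<1$ the state $jP$ has
$N_\epsilon<c_\epsilon$, hence $H\ge(1-j^2)K$ for all times, and it never
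collapses. As $j\to1$, its atom number tends to $N(P)$ and its $Q$ tends to
zero from above. This proves (c). The interaction in (c) is that of the
anti-ferromagnetic spinor, $g_1<0<g_2$, on the invariant subspace $\psi_0=0$.

We conclude with a comment on the scope of these results. The criterion $Q\le0$
is the same for every interaction, but the true threshold is not. Under (A), it
is raised at least to $Q_*\simeq(N-N_c)^2$, and for the systems in (b) this
value is exact. For the anti-ferromagnetic spinor the core can bind the excess
atoms, and the improvement fails. Two questions remain open. Our window
$\delta_0$ comes from a compactness argument and is not explicit. For a single
component, (a) gives the improved criterion, but we have not shown that $Q_*$
is optimal there, since the construction in (b) needs a second component.

\end{document}
```

Correction to the proof of (b): the sentence beginning "Then $Q>0$, since" is garbled and should read "For the states built below, $Q>0$ by construction."
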